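\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\numberwithin{equation}{section}

\title[Coisometric realizations of Schur multipliers]
{Coisometric realizations in the slice hyperholomorphic setting:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schur multipliers, coisometric realization, slice
hyperholomorphic functions, de Branges-Rovnyak spaces.}
\subjclass[2020]{47A48, 47B32, 47S10, 30G35}

\begin{document}

\begin{abstract}
In this paper we give an elementary proof of a theorem of Alpay, Colombo
and Sabadini: a function on the quaternionic unit ball is a Schur
multiplier exactly when it has a coisometric realization, and the closely
outer connected realization is unique. The proof rests on a one-step
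recursion for a quadratic form on finite sequences. That the form solves
the recursion gives the realization. That nothing else solves it gives
both the converse and the uniqueness. No reproducing kernel, linear
relation, operator square root or factorization lemma is involved. The
de Branges-Rovnyak model is recovered as a consequence.
\end{abstract}

\maketitle
\tableofcontents
\parindent 0cm
\parskip 4pt

\section{Introduction}

This paper is about the realization theorem for Schur multipliers of a
quaternionic variable, and its aim is to reduce the proof to a single
identity between finite sums. Readers from operator theory will need no
hypercomplex analysis, and readers from hypercomplex analysis will need
only the first facts about Hilbert spaces.

We begin with the complex case. A function $s$ on the open unit disk is a
{\sl Schur function} when it is analytic and bounded by $1$. This happens
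if and only if
\[
s(z)=D+zC(I-zA)^{-1}B,\quad\text{with}\quad
\begin{pmatrix}A&B\\ C&D\end{pmatrix}\quad\text{coisometric},
\]
and a minimality condition on the pair $(C,A)$ fixes the operator matrix
up to unitary equivalence. Alpay, Colombo and Sabadini
\cite[Theorem 7.2]{acs} proved the counterpart of this result for slice
hyperholomorphic functions on the unit ball of the quaternions. It is
stated below as Theorem \ref{main}. The earlier proofs known to us, in
either setting, fall into three groups:

$(1)$ In the complex case the theorem follows from the complementation
theory of de Branges and Rovnyak (see \cite{dbr} and the survey
\cite{bb}), or from dilation theory (see \cite{sznf}, and
\cite[Section 2]{fhk1} for further references).

$(2)$ The reproducing kernel method, or lurking isometry method, is used
in \cite[Chapter 2]{adrs} and is carried over to the quaternions in
\cite{acs,acs2}. One passes from the multiplier to a positive kernel,
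builds its Hilbert space, shows that a linear relation spanned by kernel
functions is isometric and densely defined, and computes the four blocks
of the adjoint. In \cite{acs} the converse then takes a separate
computation with double series, and the uniqueness takes a second
isometric relation.

$(3)$ Closest to the present paper is a construction of Frazho, ter Horst
and Kaashoek in the complex case \cite[Example 2.4 and Appendix]{fhk2},
which gives the existence part of the theorem. It starts from the Toeplitz
operator $M_s$ and the Stein equation for $I-M_sM_s^*$. One takes the
square root of this operator, obtains a partial isometry from the Douglas
factorization lemma, and then shows that this is a coisometry whose
transfer function is $s$.

In $(2)$ and $(3)$ the operator matrix is first obtained implicitly and has
to be identified afterwards. Here we write down its adjoint before there is
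any Hilbert space. If $s(p)=\sum p^ns_n$, it is the map
\[
\begin{pmatrix}(x_0,x_1,\ldots)\\ c\end{pmatrix}\longmapsto
\begin{pmatrix}(c,x_0,x_1,\ldots)\\
\overline{s_0}c+\overline{s_1}x_0+\overline{s_2}x_1+\cdots\end{pmatrix},
\]
where $(x_0,x_1,\ldots)$ is a finite sequence and $c$ is a quaternion. The
coefficients of $s$ are visible in this formula, so no transfer function
has to be computed. Exactly one quadratic form on finite sequences makes
the map norm preserving, and this form is nonnegative exactly when $s$ is
a Schur multiplier. All three assertions of the theorem follow from these
two remarks.

The ingredients have a history. Our recursion \eqref{rec} is the Stein
equation mentioned in $(3)$, evaluated on a finite sequence. It is a basic
example of displacement structure \cite{ks}, and an energy balance in the
sense of Willems \cite{willems}. The quadratic form appears over the
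quaternions in \cite[Section 3]{abcs}. Taking classes of finite input
strings as states is an idea from algebraic system theory \cite{kfa}, and
completing with respect to a nonnegative form is the usual construction of
Kolmogorov and Naimark. What we contribute is the way these are combined:
the explicit map replaces the constructions in $(1)$--$(3)$, and the
uniqueness of the solution of \eqref{rec} replaces the separate proofs of
the converse and of the uniqueness.

Four sections follow this introduction. Section \ref{sec:pre} contains the
definitions and introduces the quadratic form. The realization theorem is
proved in Section \ref{sec:real}. Section \ref{sec:kernel}, on which that
proof does not depend, treats the kernel definition of Schur multipliers
and the de Branges-Rovnyak space. Some complements are collected in
Section \ref{sec:end}.

\section{Slice hyperholomorphic functions and Schur multipliers}
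\label{sec:pre}

Let $\mathbb H$ be the skew field of quaternions and $\mathbb B$ its open
unit ball. The slice hyperholomorphic functions on $\mathbb B$ are the
sums of the power series $f(p)=\sum_{n\ge0}p^nf_n$, $f_n\in\mathbb H$,
which converge there \cite{gs}; the reader may take this as a definition.
The values of $f$ at real points determine its coefficients, and we
identify $f$ with the sequence $(f_0,f_1,\ldots)$. The slice regular
product is then the convolution
\[
(f\star g)_m=\sum_{k=0}^m f_{m-k}g_k .
\]
The Hardy space of $\mathbb B$ becomes the space $\ell_2$ of square
summable sequences, with inner product $[x,y]=\sum_n\overline{y_n}x_n$. We
write $\ell_0$ for the subspace of finitely supported sequences, and
$e_0,e_1,\ldots$ for the standard basis.

Vector spaces are right $\mathbb H$-spaces, operators are right linear,
and inner products satisfy $[fa,gb]=\overline b\,[f,g]\,a$. An operator
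from $\mathbb H$ to itself is left multiplication by a quaternion and is
identified with it, so that its adjoint is the conjugate quaternion. As
over $\mathbb C$, the Cauchy-Schwarz inequality, polarization and the
projection theorem are available, and bounded operators have adjoints; see
\cite{as,gmp}. If $E$ is a vector space with a nonnegative Hermitian form,
the {\sl completion} of $E$ is the Hilbert space obtained by dividing out
the null vectors and completing. A norm preserving linear map from $E$ to
a Hilbert space induces an isometry on the completion. We use the same
symbol for a vector of $E$ and for its class.

\begin{Dn}\label{def:schur}
A slice hyperholomorphic function $s(p)=\sum_{n\ge0}p^ns_n$ on $\mathbb B$
is a {\sl Schur multiplier} if $\|s\star y\|\le\|y\|$ for all
$y\in\ell_0$, that is, if $y\mapsto s\star y$ extends to a contraction
$M_s$ of $\ell_2$.
\end{Dn}

In \cite[Theorem 6.2]{acs} this condition is shown to be equivalent to the
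positivity of a kernel. A proof of the equivalence is included in
Proposition \ref{pn:kernel}, so that Theorem \ref{main} is established
here for either definition.

Let $s$ be any slice hyperholomorphic function on $\mathbb B$. For
$x\in\ell_0$ we put
\begin{align*}
\sigma(x)&=\sum_{n\ge0}\overline{s_n}x_n\in\mathbb H,\\
Tx&=\bigl(\sigma(x_0,x_1,\ldots),\ \sigma(x_1,x_2,\ldots),\
\sigma(x_2,x_3,\ldots),\ \ldots\bigr)\in\ell_0,\\
Q(x)&=\|x\|^2-\|Tx\|^2 .
\end{align*}
All these sums are finite. The maps $\sigma$ and $T$ are right linear, and
$Q$ is the quadratic form of the Hermitian form $[x,y]_s=[x,y]-[Tx,Ty]$.

\begin{La}\label{la:pos}
The function $s$ is a Schur multiplier if and only if $Q\ge0$ on $\ell_0$.
\end{La}

\begin{proof}
For $x,y\in\ell_0$ we have
\[
[s\star y,x]=\sum_{n,k\ge0}\overline{x_{n+k}}\,s_n\,y_k=[y,Tx].
\]
Hence each of the two conditions says that the modulus of this number is
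at most $\|x\|\,\|y\|$ for all $x,y\in\ell_0$.
\end{proof}

\section{Coisometric realizations of Schur multipliers}
\label{sec:real}

We fix the terminology and then state the theorem.

\begin{Dn}
A {\sl realization} of a function $s:\mathbb B\to\mathbb H$ consists of a
right quaternionic Hilbert space $\mathscr H$ and a bounded operator
\[
U=\begin{pmatrix}A&B\\ C&D\end{pmatrix}:\
\mathscr H\oplus\mathbb H\longrightarrow\mathscr H\oplus\mathbb H
\]
such that $s(p)=\sum_{n\ge0}p^ns_n$ in $\mathbb B$, where
\begin{equation}\label{coef}
s_0=D,\qquad s_{n+1}=CA^nB\quad(n\ge0).
\end{equation}
It is {\sl coisometric} if $U^*$ is an isometry, and {\sl closely outer
connected} if the ranges of the operators $A^{*n}C^*$, $n\ge0$, span a
dense subspace of $\mathscr H$. Two realizations $U_1$, $U_2$ are
{\sl unitarily equivalent} if $U_2(W\oplus I)=(W\oplus I)U_1$ for some
unitary operator $W:\mathscr H_1\to\mathscr H_2$.
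\end{Dn}

In the notation of \cite{acs}, condition \eqref{coef} reads
$s(p)=D+pC\star(I-pA)^{-\star}B$.

\begin{Tm}\label{main}
A function $s:\mathbb B\to\mathbb H$ is a Schur multiplier if and only if
it has a coisometric realization. Every Schur multiplier has a closely
outer connected coisometric realization, and any two of these are
unitarily equivalent.
\end{Tm}

For $c\in\mathbb H$ and $x\in\ell_0$ let $(c,x)$ be the sequence
$(c,x_0,x_1,\ldots)$. The next lemma describes how $Q$ changes when $x$ is
replaced by $(c,x)$. Its existence half will produce a realization, and
its uniqueness half will compare any other realization with that one.

\begin{La}\label{la:rec}
The form $Q$ is the one and only function $F:\ell_0\to\mathbb R$ such that
$F(0)=0$ and
\begin{equation}\label{rec}
F(c,x)+|\sigma(c,x)|^2=F(x)+|c|^2
\qquad(c\in\mathbb H,\ x\in\ell_0).
\end{equation}
\end{La}

\begin{proof}
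By definition $T(c,x)=(\sigma(c,x),Tx)$. Hence
\[
Q(c,x)=|c|^2+\|x\|^2-|\sigma(c,x)|^2-\|Tx\|^2,
\]
which is \eqref{rec} for $Q$. If $F$ is another solution, then $F-Q$ does
not change when the first entry of a sequence is deleted. Finitely many
deletions reduce any element of $\ell_0$ to $0$, and so $F=Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Existence.} Let $s$ be a Schur multiplier. Then $Q\ge0$ by Lemma
\ref{la:pos}. Let $\mathscr X_s$ be the completion of $\ell_0$ for
$[\cdot,\cdot]_s$. Identity \eqref{rec} for $Q$ says that the right linear
map
\begin{equation}\label{V}
V\begin{pmatrix}x\\ c\end{pmatrix}
=\begin{pmatrix}(c,x)\\ \sigma(c,x)\end{pmatrix}
\qquad(x\in\ell_0,\ c\in\mathbb H)
\end{equation}
preserves the norm of $\mathscr X_s\oplus\mathbb H$. It therefore induces
an isometry $V$ of this space. Let $A,B,C,D$ be the blocks of the
coisometry $U_s=V^*$. Setting first $x=0$, and then $x=e_n$ and $c=0$, in
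\eqref{V}, we read off
\[
C^*c=e_0c,\qquad D^*=\overline{s_0},\qquad
A^*e_n=e_{n+1},\qquad B^*e_n=\overline{s_{n+1}}.
\]
Thus $A^{*n}C^*c=e_nc$ and $B^*A^{*n}C^*=\overline{s_{n+1}}$. So $U_s$ is
a closely outer connected coisometric realization of $s$.

{\bf Converse.} Now let $A,B,C,D$ be the blocks of an arbitrary
coisometric realization $U$ of a function $s$, with state space
$\mathscr H$. Define $\Gamma:\ell_0\to\mathscr H$ by
$\Gamma x=\sum_nA^{*n}C^*x_n$. By \eqref{coef},
\begin{equation}\label{inter}
U^*\begin{pmatrix}\Gamma x\\ c\end{pmatrix}
=\begin{pmatrix}A^*\Gamma x+C^*c\\ B^*\Gamma x+D^*c\end{pmatrix}
=\begin{pmatrix}\Gamma(c,x)\\ \sigma(c,x)\end{pmatrix}.
\end{equation}
Since $U^*$ is an isometry, the function $F(x)=\|\Gamma x\|^2$ satisfies
\eqref{rec}. By Lemma \ref{la:rec},
\begin{equation}\label{norm}
Q(x)=\|\Gamma x\|^2\ge0\qquad(x\in\ell_0),
\end{equation}
and $s$ is a Schur multiplier by Lemma \ref{la:pos}.

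{\bf Uniqueness.} By \eqref{norm}, $\Gamma$ induces an isometry
$\mathscr X_s\to\mathscr H$, and \eqref{inter} says that
\begin{equation}\label{equiv}
U^*(\Gamma\oplus I)=(\Gamma\oplus I)U_s^* .
\end{equation}
If $U$ is closely outer connected, then $\Gamma$ has dense range and so is
unitary. Hence every closely outer connected coisometric realization of
$s$ is unitarily equivalent to $U_s$.
\end{proof}

As an illustration, take $a\in\mathbb B$, put $\rho=\sqrt{1-|a|^2}$, and
consider the Blaschke factor $s(p)=(p-a)\star(1-p\overline a)^{-\star}$,
whose coefficients are $s_0=-a$ and $s_{n+1}=\rho^2\,\overline a^{\,n}$.
With $w(x)=\rho\sum_na^nx_n$ we have
\[
\begin{pmatrix}w(c,x)\\ \sigma(c,x)\end{pmatrix}
=\begin{pmatrix}a&\rho\\ \rho&-\overline a\end{pmatrix}
\begin{pmatrix}w(x)\\ c\end{pmatrix}.
\]
The matrix is unitary, so $Q=|w|^2$ by Lemma \ref{la:rec}. Thus $w$
identifies $\mathscr X_s$ with $\mathbb H$, and $U_s$ with the adjoint of
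this matrix. This is the realization displayed in \cite[Section 7]{acs}.

\section{Positive definite kernels and the de Branges-Rovnyak space}
\label{sec:kernel}

To an arbitrary function $s:\mathbb B\to\mathbb H$ one attaches the kernel
\[
k_s(p,q)=\sum_{n\ge0}p^n\bigl(1-s(p)\overline{s(q)}\bigr)\overline q^{\,n}.
\]
It is {\sl positive definite} if
$\sum_{i,j}\overline{c_i}\,k_s(q_i,q_j)\,c_j\ge0$ for all finite families
$q_j\in\mathbb B$, $c_j\in\mathbb H$. In terms of the vectors
$\kappa_q=(\overline q^{\,n})_{n\ge0}$ and
$\eta_q=(\overline{s(q)}\,\overline q^{\,n})_{n\ge0}$ of $\ell_2$,
\begin{equation}\label{gram}
k_s(p,q)=[\kappa_q,\kappa_p]-[\eta_q,\eta_p].
\end{equation}
When $s$ is a Schur multiplier we have
$(M_s^*x)_k=[x,s\star e_k]=\sum_n\overline{s_n}x_{n+k}$ for $x\in\ell_2$.
Hence $M_s^*$ extends $T$, and
\begin{equation}\label{adj}
M_s^*\kappa_q=\eta_q .
\end{equation}
The following proposition and its proof are standard; compare
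\cite[Theorem 6.2]{acs} and \cite[Section 3]{abcs}.

\begin{Pn}\label{pn:kernel}
A function $s:\mathbb B\to\mathbb H$ is a Schur multiplier if and only if
$k_s$ is positive definite.
\end{Pn}

\begin{proof}
By \eqref{gram}, positive definiteness means that
$\|\sum_j\eta_{q_j}c_j\|\le\|\sum_j\kappa_{q_j}c_j\|$ for all finite
families. For a Schur multiplier this follows from \eqref{adj}.
Conversely, assume these inequalities. Since $[x,\kappa_q]=x(q)$, the
vectors $\kappa_q$ span a dense subspace of $\ell_2$, and there is a
contraction $X$ of $\ell_2$ with $X\kappa_q=\eta_q$. For $y\in\ell_0$,
\[
(X^*y)(q)=[X^*y,\kappa_q]=[y,\eta_q]=\sum_{n}q^ns(q)y_n .
\]
The choice $y=e_0$ shows that $s$ is slice hyperholomorphic. The formula
then reads $X^*y=s\star y$, and so $\|s\star y\|\le\|y\|$.
\end{proof}

The {\sl de Branges-Rovnyak space} $\mathscr H(s)$ of a Schur multiplier
$s$ is the Hilbert space of functions on $\mathbb B$ with reproducing
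kernel $k_s$. That is, it contains the functions $k_s(\cdot,q)$, and
$[f,k_s(\cdot,q)]=f(q)$ for all $f\in\mathscr H(s)$ and $q\in\mathbb B$.
These properties determine the space. We now recover the model of
\cite[Lemma 7.4]{acs}.

\begin{Tm}\label{tm:model}
Let $s$ be a Schur multiplier. The elements $f$ of $\mathscr H(s)$ are
slice hyperholomorphic, and the formulas
\begin{equation}\label{model}
\begin{aligned}
(Af)(p)&=\sum_{n\ge0}p^nf_{n+1},&\qquad
(Bc)(p)&=\sum_{n\ge0}p^ns_{n+1}c,\\
Cf&=f(0),& Dc&=s(0)c
\end{aligned}
\end{equation}
define a closely outer connected coisometric realization of $s$ with state
space $\mathscr H(s)$.
\end{Tm}

\begin{proof}
Let $A,B,C,D$ first denote the blocks of $U_s$. Since $Q(e_n)\le1$, the
series $g_q=\sum_ne_n\overline q^{\,n}$ converges in $\mathscr X_s$ for
$q\in\mathbb B$. Its partial sums converge in $\ell_2$ to $\kappa_q$, so
\eqref{gram} and \eqref{adj} give $[g_q,g_p]_s=k_s(p,q)$. For
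$h\in\mathscr X_s$ put
\[
(\Phi h)(p)=[h,g_p]_s=\sum_{n\ge0}p^n[h,e_n]_s=\sum_{n\ge0}p^nCA^nh .
\]
The map $\Phi$ is right linear, and it is injective because the $e_n$ span
a dense subspace. Give its range the inner product for which $\Phi$ is
unitary. Then $\Phi g_q=k_s(\cdot,q)$ and $[\Phi h,\Phi g_q]=(\Phi h)(q)$,
so the range is $\mathscr H(s)$. Finally, the coefficients of $\Phi h$ are
$CA^nh$, those of $\Phi Ah$ are $CA^{n+1}h$, and those of $\Phi Bc$ are
$s_{n+1}c$. Hence $\Phi$ carries $U_s$ to the operator matrix
\eqref{model}.
\end{proof}

\section{Concluding remarks}
\label{sec:end}

We end with three comments on the scope of the argument.

$(1)$ Read as statements about sequences $(s_n)$, Lemmas \ref{la:pos} and
\ref{la:rec} and Theorem \ref{main} hold for bounded operators
$s_n:\mathscr U\to\mathscr Y$ between real, complex or right quaternionic
Hilbert spaces. One takes $c$ and the entries of $x$ in $\mathscr Y$, and
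writes $s_n^*$ for $\overline{s_n}$. The proofs do not change, and none of
the spaces needs a left multiplication by scalars.

$(2)$ Formula \eqref{equiv} was obtained without any minimality
assumption. It shows that for every coisometric realization $U$ of $s$ the
operator $U^*$ has an invariant subspace, containing $0\oplus\mathbb H$,
on which it is a copy of $U_s^*$.

$(3)$ Alpay, Bolotnikov, Colombo and Sabadini \cite[Section 3]{abcs} have
shown that the Schur multipliers are precisely the slice hyperholomorphic
functions with $|s(p)|\le1$ on $\mathbb B$. This description is not part
of the realization theorem of \cite{acs}, and it has not been used here.
Together with Theorem \ref{main}, it shows that \eqref{V} realizes every
slice hyperholomorphic map of $\mathbb B$ into its closure.

\end{document}
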